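\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Knapsack}{\mathsf{Knapsack}}
\newcommand{\La}[2]{\mathsf{La}^{#1}(#2)}
\newcommand{\PS}[2]{\mathcal{P}_{#1}(#2)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Value}{\mathrm{Value}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Integrality Gap of the Lasserre Relaxations for Knapsack:\\ A Proof by Subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Karlin, Mathieu and Nguyen that level $t$ of the Lasserre hierarchy for $\Knapsack$ has integrality gap at most $t/(t-1)$. We take a maximal set of high-value objects in the support of a solution, subtract its contribution, and use induction. The subtraction is an orthogonal projection of Gram vectors, so it preserves positive semi-definiteness. The proof uses no inclusion--exclusion, no indicator polynomials, and no extension of the solution to higher degrees.
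\end{abstract}

\section{Introduction}

An approximation algorithm that rounds a convex relaxation is limited by the integrality gap of that relaxation. The hierarchies of Sherali and Adams~\cite{SA}, Lov\'asz and Schrijver~\cite{LS} and Lasserre~\cite{Las} tighten a relaxation level by level, and one would like to know how fast the gap falls. For $\Knapsack$, Karlin, Mathieu and Nguyen~\cite{KMN} found a sharp contrast. An explicit solution shows that Sherali--Adams keeps a gap close to $2$ for linearly many levels. Their main theorem, on the other hand, bounds the gap at level $t$ of Lasserre by $t/(t-1)$.

The difficulty in that theorem is as follows. Let $S$ be the set of objects of value greater than $\OPT/(t-1)$. A fractional solution that is integral on $S$ is easy to round, so it is enough to write the Lasserre solution as an average of such solutions. But $S$ may be much larger than $t$, and the event ``the objects chosen from $S$ are exactly those of $X$'' is described by the polynomial
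\begin{equation}\label{eq:indicator}
\prod_{i\in X}x_i\prod_{i\in S\setminus X}(1-x_i),
\end{equation}
whose degree is $|S|$. Most of the work in the earlier proofs goes into showing that one may condition on these polynomials in spite of their degree.

Is it necessary to condition on them at all? We show that it is not, by means of two observations.

\begin{itemize}
\item If $X\subseteq S$ is \emph{maximal} in the support of the solution, then conditioning on the single monomial $\prod_{i\in X}x_i$ already gives a point that is integral on all of $S$.

\item The contribution of that point can be \emph{subtracted}. What remains satisfies the semi-definite constraints that we need, at the same level, and has a smaller support. So we can repeat.
\end{itemize}

These give the bound $t/(t-1)$ for every $t\ge2$ (Theorem~\ref{thm:main}). The only fact we use about positive semi-definite matrices is that they are exactly the Gram matrices.

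\subsection{Related Work}

Treating the high-value objects separately is a standard device in approximation schemes for $\Knapsack$~\cite{IK,Sahni}. Our choice of $S$ and the rounding step (Lemma~\ref{lem:round}) follow~\cite{KMN}. What we replace is the rest of their argument, which goes through a decomposition theorem. They prove that all moments involving many objects of $S$ vanish, and extend the solution by zeros to all subsets. They then shift it by each polynomial~\eqref{eq:indicator}, prove that the resulting signed sums are positive semi-definite, handle the pieces of weight zero, and reassemble the pieces by an inversion formula.

Rothvo\ss\ reproves the decomposition theorem in~\cite{R11}, again by way of the extension by zeros, and covers the application to $\Knapsack$ in his lecture notes~\cite{R13}. Kothari and Sarkar~\cite{KS} give a self-contained proof of the $\Knapsack$ bound in the language of pseudo-distributions. They truncate the polynomials~\eqref{eq:indicator} to low degree, and use the vanishing of high moments to show that the truncations behave like their own squares. Chlamt\'a\v{c}, Friggstad and Georgiou~\cite{CFG} avoid the decomposition theorem, and their analysis applies to the weaker Lov\'asz--Schrijver semi-definite hierarchy, but it gives a gap of $1+O(t^{-1/3})$.

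Our subtraction is one step of symmetric Gaussian elimination, that is, a Schur complement. Its closest relative is Laurent's diagonalization of the full moment matrix by M\"obius inversion~\cite{Lau}, which Mastrolilli~\cite{Mas} also illustrates by row and column operations. The pattern of removing one point and inducting on the support is familiar from the usual proof of Birkhoff's theorem on doubly stochastic matrices. What appears to be new is to pivot at a maximal set of the current support, inside the truncated matrices. With this choice, each pivot column is a multiple of a $0/1$ vector, each piece has positive weight, and its feasibility can be read off the diagonal. The inversion formula is then never needed.

\section{Preliminaries}

\subsection{The $\Knapsack$ problem}

An instance consists of objects $V=[n]$ with sizes $c_j\ge0$ and values $v_j\ge0$, and a capacity $C\ge0$. A set of objects \emph{fits} if its total size is at most $C$, and $\OPT$ is the largest total value of a set that fits. The linear relaxation maximizes $\Value(x)=\sum_jv_jx_j$ over
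\begin{equation}\label{eq:lp}
K=\{x\in[0,1]^n : g(x)\ge0\},\qquad g(x)=C-\sum_{j\in V}c_jx_j .
\end{equation}
We need a well-known rounding bound.

\begin{lemma}\label{lem:round}
Let $\theta\ge0$ and $S=\{j: v_j>\theta\}$. If $a\in K$ is integral on $S$, then $\Value(a)\le\OPT+\theta$.
\end{lemma}

\begin{proof}
The points of $K$ that agree with $a$ on $S$ form a face of $K$, so we may assume that $a$ is a vertex of $K$. A vertex has $n$ linearly independent tight constraints, at most one of which is $g$. It therefore has at most one fractional coordinate, and that coordinate is outside $S$. Rounding it down loses at most $\theta$ and leaves a set that fits.
\end{proof}

\subsection{The Lasserre hierarchy}

We use the notation of~\cite{KMN,Lau}. Let $\PS{k}{U}$ be the family of subsets of $U$ of size at most $k$. For a family $\T$ of sets and a vector $z$ indexed by sets, $M_\T(z)$ is the matrix $(z_{I\cup J})_{I,J\in\T}$. The \emph{shift} of $y$ by an affine function $q(x)=q_0+\sum_jq_jx_j$ is the vector
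\[
(q*y)_I=q_0\,y_I+\sum_{j\in V}q_j\,y_{I\cup\{j\}} .
\]
We write $[I\subseteq X]$ for $1$ if $I\subseteq X$ and $0$ otherwise.

\begin{definition}\label{def:la}
Let $K=\{x\in[0,1]^n: g_\ell(x)\ge0 \text{ for all }\ell\}$ with each $g_\ell$ affine, and let $t\ge1$. Then $\La{t}{K}$ is the set of $y\in\R^{\PS{2t}{V}}$ such that
\[
y_\emptyset=1,\qquad M_{\PS{t}{V}}(y)\succeq0,\qquad M_{\PS{t-1}{V}}(g_\ell*y)\succeq0\ \text{ for all }\ell .
\]
\end{definition}

The value of a vector $y$ is $\Value(y)=\sum_jv_jy_{\{j\}}$. The definition in~\cite{KMN} also requires $0\le y_I\le1$ for all $I$. That can only shrink $\La{t}{K}$, so our upper bound holds for their definition too.

It is standard that the constraints $0\le x_j\le1$ are lifted automatically.

\begin{lemma}\label{lem:box}
If $y\in\La{t}{K}$ and $q$ is $x_j$ or $1-x_j$, then $M_{\PS{t-1}{V}}(q*y)\succeq0$.
\end{lemma}

\begin{proof}
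Write $M_{\PS{t}{V}}(y)$ as the Gram matrix of vectors $u_I$. The two matrices in question are the Gram matrices of the vectors $u_{I\cup\{j\}}$ and of the vectors $u_I-u_{I\cup\{j\}}$, respectively.
\end{proof}

\section{A subtraction lemma for the Lasserre hierarchy}

Think of $z_I$ as the probability that a random subset of $S$ contains $I$. If the subset never strictly contains $X$, then $z_X$ is the probability that it equals $X$, and we can delete this outcome. The next lemma says that positive semi-definiteness is enough to justify the deletion.

\begin{lemma}[subtraction]\label{lem:sub}
Let $\T=\PS{k}{S}$ and let $z\in\R^{\PS{2k}{S}}$ satisfy $M_\T(z)\succeq0$. Suppose that $X\subseteq S$ has $|X|<k$ and that $z_{X\cup\{i\}}=0$ for all $i\in S\setminus X$. Then the vector $z'_I=z_I-[I\subseteq X]\,z_X$ satisfies $M_\T(z')\succeq0$.
\end{lemma}

\begin{proof}
Write $M_\T(z)$ as the Gram matrix of vectors $u_I$, $I\in\T$, and put $e_I=[I\subseteq X]$. If $I\subseteq X$, then $\ip{u_I}{u_X}=z_X$. Otherwise pick $i\in I\setminus X$. Then $\ip{u_I}{u_X}=\ip{u_I}{u_{X\cup\{i\}}}=0$, because $\|u_{X\cup\{i\}}\|^2=z_{X\cup\{i\}}=0$. So $\ip{u_I}{u_X}=e_Iz_X$ in both cases, and
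\[
\ip{u_I-e_Iu_X}{\,u_J-e_Ju_X}=z_{I\cup J}-e_Ie_Jz_X=z'_{I\cup J}.
\]
Hence $M_\T(z')$ is a Gram matrix.
\end{proof}

\section{Upper bound for the Lasserre hierarchy for $\Knapsack$}

We now apply the subtraction to all the constraints of the linear program at once.

\begin{theorem}[Karlin, Mathieu and Nguyen]\label{thm:main}
Let $K$ be the relaxation~\eqref{eq:lp} of a $\Knapsack$ instance and let $t\ge2$. Every $y\in\La{t}{K}$ satisfies
\[
\Value(y)\le\Bigl(1+\frac1{t-1}\Bigr)\OPT .
\]
\end{theorem}

\begin{proof}
Let $B$ denote the right-hand side, let $S=\{j: v_j>\OPT/(t-1)\}$, and let $\T=\PS{t-1}{S}$. No set of $t-1$ objects of $S$ fits, since its value exceeds $\OPT$. Let $Q$ consist of the functions $g$, $x_j$ and $1-x_j$ ($j\in V$) that define $K$.

Call $y\in\R^{\PS{2t}{V}}$ \emph{admissible} if $M_\T(q*y)\succeq0$ for all $q\in Q$. By Definition~\ref{def:la} and Lemma~\ref{lem:box}, every $y\in\La{t}{K}$ is admissible. For an admissible $y$, the diagonal entries $(q*y)_I$ are nonnegative, and in particular
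\begin{equation}\label{eq:mono}
0\le y_{I\cup\{j\}}\le y_I\qquad(I\in\T,\ j\in V).
\end{equation}
We prove that $\Value(y)\le B\,y_\emptyset$ for every admissible $y$, by induction on the number of sets $I\in\T$ with $y_I>0$. If $y_\emptyset=0$, then $\Value(y)=0$ by~\eqref{eq:mono}. Otherwise, choose an inclusion-maximal $X\in\T$ with $y_X>0$, and define
\[
a_j=\frac{y_{X\cup\{j\}}}{y_X}\quad(j\in V),\qquad\qquad y'_I=y_I-y_X\prod_{j\in I}a_j\quad(I\in\PS{2t}{V}).
\]

\emph{The point $a$ has value at most $B$.} We have $y_X\,q(a)=(q*y)_X\ge0$ for all $q\in Q$, so $a\in K$. Since $a$ equals $1$ on $X$, the set $X$ fits, and so $|X|<t-1$. For $i\in S\setminus X$ the set $X\cup\{i\}$ therefore lies in $\T$, and maximality gives $y_{X\cup\{i\}}=0$. Thus $a$ equals $0$ on $S\setminus X$, and Lemma~\ref{lem:round} gives $\Value(a)\le B$.

\emph{The vector $y'$ is admissible.} As $a$ is $1$ on $X$ and $0$ on $S\setminus X$, for $I\subseteq S$ and $j\in V$ we have $\prod_{i\in I}a_i=[I\subseteq X]$ and $\prod_{i\in I\cup\{j\}}a_i=[I\subseteq X]\,a_j$. So for $q\in Q$ and $I\in\PS{2t-2}{S}$,
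\[
(q*y')_I=(q*y)_I-[I\subseteq X]\,y_X\,q(a)=(q*y)_I-[I\subseteq X]\,(q*y)_X .
\]
For $i\in S\setminus X$ we have $(q*y)_{X\cup\{i\}}=0$, by~\eqref{eq:mono} and $y_{X\cup\{i\}}=0$. Lemma~\ref{lem:sub}, with $z=q*y$ and $k=t-1$, now gives $M_\T(q*y')\succeq0$.

Finally, $y'\le y$ coordinatewise and $y'_X=0$, so the induction hypothesis applies to $y'$:
\[
\Value(y)=\Value(y')+y_X\Value(a)\le B\,(y_\emptyset-y_X)+B\,y_X=B\,y_\emptyset.\qedhere
\]
\end{proof}

\section{Conclusion}

The bound $t/(t-1)$ follows from repeatedly conditioning on one monomial and subtracting the result. The proof also shows where Sherali--Adams falls short: it allows the conditioning but not the subtraction. In the gap example of~\cite{KMN}, every singleton is maximal in the support and has weight about $2/n$, so subtracting all of them would make $y_\emptyset$ negative.

Lemma~\ref{lem:sub} is not specific to $\Knapsack$. Appendix~\ref{app} shows that the same induction proves the general decomposition theorem of~\cite{KMN}, which has found other uses~\cite{R11}.

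\appendix
\section*{Appendix}

\section{The decomposition theorem by subtraction}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. Here $K$ is any polytope as in Definition~\ref{def:la}, and the hierarchy is the one defined there. Polynomials are reduced by the rule $x_j^2=x_j$, and the shift by $q=\sum_Jq_J\prod_{j\in J}x_j$ is $(q*y)_I=\sum_Jq_J\,y_{I\cup J}$.

\begin{theorem}[Karlin, Mathieu and Nguyen]
Let $1\le k<t$ and $r=t-k$. Let $S\subseteq V$, and let $y\in\La{t}{K}$ vanish on all $k$-element subsets of $S$. Then the restriction of $y$ to $\PS{2r}{V}$ is a convex combination of vectors $w\in\La{r}{K}$ with $w_{\{i\}}\in\{0,1\}$ for all $i\in S$. The restriction of each such $w$ to $\PS{2r}{V\setminus S}$ lies in $\La{r}{K_w}$, where $K_w$ is obtained from $K$ by fixing $x_i=w_{\{i\}}$ for $i\in S$.
\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{eq:zero}
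M_{\PS{d}{V}}(z)\succeq0\ \text{ and }\ z_\emptyset=0\quad\Longrightarrow\quad z=0\text{ on }\PS{2d}{V},
\end{equation}
because the Gram vectors satisfy $u_\emptyset=0$ and $\|u_I\|^2=\ip{u_I}{u_\emptyset}$.

Let $\T=\PS{k}{S}$. Let $Q$ consist of the polynomials $f^2$ with $\deg f\le r$ and $g_\ell f^2$ with $\deg f\le r-1$. Then $w\in\La{r}{K}$ exactly when $w_\emptyset=1$ and $(q*w)_\emptyset\ge0$ for all $q\in Q$. Call $y\in\R^{\PS{2t}{V}}$ admissible if it vanishes on the $k$-element subsets of $S$ and $M_\T(q*y)\succeq0$ for all $q\in Q$. The given $y$ is admissible: identifying $p\in\R^\T$ with a polynomial of degree at most $k$, we have $p^{\top}M_\T(q*y)\,p=((qp^2)*y)_\emptyset\ge0$ by Definition~\ref{def:la}.

For an admissible $y$ and $I\in\T$, let $y^I=(y_{I\cup J})_{J\in\PS{2r}{V}}$. Then $(q*y^I)_\emptyset=(q*y)_I\ge0$ for all $q\in Q$, and in particular $y_I\ge0$. If $y_I>0$, then $y^I/y_I\in\La{r}{K}$. If $y_I=0$, then $y^I=0$ by~\eqref{eq:zero}.

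We show that $y^\emptyset$ is a nonnegative combination of vectors $w$ as in the statement, by induction on the number of $I\in\T$ with $y_I>0$. The coefficients then sum to $y_\emptyset$, which is $1$ for the given vector. If $y_\emptyset=0$, then $y^\emptyset=0$. Otherwise take a maximal $X\in\T$ with $y_X>0$. Then $|X|<k$, and $y^{X\cup\{i\}}=0$ for all $i\in S\setminus X$. So $w=y^X/y_X$ lies in $\La{r}{K}$ and is integral on $S$. Put
\[
y'_A=\begin{cases}y_A-y_{A\cup X}&\text{if }A\cap S\subseteq X\text{ and }|A\setminus S|\le2r,\\ y_A&\text{otherwise.}\end{cases}
\]
For $J\in\PS{2r}{V}$ we have $y_{X\cup J}=0$ whenever $J$ meets $S\setminus X$. Hence
\[
y'_{I\cup J}=y_{I\cup J}-[I\subseteq X]\,y_{X\cup J}\qquad(I\in\PS{2k}{S},\ J\in\PS{2r}{V}).
\]
It follows that $(q*y')_I=(q*y)_I-[I\subseteq X](q*y)_X$ for $q\in Q$, and Lemma~\ref{lem:sub} gives $M_\T(q*y')\succeq0$. On $\T$, passing from $y$ to $y'$ only lowers the coordinates $I\subseteq X$, and $y'_X=0$. So $y'$ is admissible and the induction hypothesis applies to it. Since $y^\emptyset=(y')^\emptyset+y_Xw$, the induction is complete.

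For the last assertion, let $i\in S$, and let $b_i$ be $x_i$ if $w_{\{i\}}=0$ and $1-x_i$ if $w_{\{i\}}=1$. By Lemma~\ref{lem:box} and~\eqref{eq:zero}, $b_i*w$ vanishes on $\PS{2r-2}{V}$. Fixing the variables of $S$ changes $g_\ell$ by a linear combination of the $b_i$, so it leaves $M_{\PS{r-1}{V}}(g_\ell*w)$ unchanged. The matrices that define $\La{r}{K_w}$ are thus principal submatrices of those that define $\La{r}{K}$.
\end{proof}

\end{document}
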